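\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\zz{\mathbb{Z}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}

\begin{document}

\title{Higher Gaussian maps of the general canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with canonical
bundle $K$. A tensor in $H^0(K)\otimes H^0(K)$ is a section of $K\boxtimes K$
over $C\times C$. Its order of vanishing along the diagonal is even if it is
symmetric and odd if it is skew. For $k\geq 0$ we write $I_k$ for the space of
tensors of parity $(-1)^k$ which vanish there to order at least $k$. Thus
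$I_0=\mathrm{Sym}^2H^0(K)$, $I_1=\Lambda^2H^0(K)$, and $I_2$ is the space of
quadrics through the canonical curve. Taking the leading term along the diagonal
defines the $k$-th Gaussian map \cite{wahl2}
\begin{equation}
\gamma_k : I_k\lra H^0(K^{k+2}),\qquad \ker\gamma_k=I_{k+2}.
\end{equation}
Here $\gamma_0$ is the multiplication map of Noether's theorem. The map
$\gamma_1$ is the Wahl map, which is never onto for a hyperplane section of a
$K3$ surface \cite{wahl1}, and $\gamma_2$ is induced by the second fundamental
form of the period map \cite{cpt}.

A basic problem about these maps is to find their rank when $C$ has general
moduli. By a dimension count (section 2.1), the maps $\gamma_j$ with $j\leq k$,
where $k\geq1$, can all be onto only if
\begin{equation}\label{expected}
g\geq (k+1)(k+4).
\end{equation}
For $k=1$, Ciliberto, Harris and Miranda \cite{chm} proved surjectivity when
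$g\geq10$, $g\neq11$. For $k=2$, after work of Colombo and Frediani \cite{cf} in
large genus, Calabri, Ciliberto and Miranda \cite{ccm} showed that $\gamma_2$ is
injective for $g\leq17$ and surjective for $g\geq18$. For $k\geq3$ the best
result known to us is due to R\'{\i}os Ortiz \cite{rios}, who used curves on $K3$
surfaces to prove surjectivity when
\begin{equation}\label{riosbound}
g>4(k+2)^2+2 .
\end{equation}
This is asymptotically four times the bound \eqref{expected}.

\bigskip

We shall show that \eqref{expected} is asymptotically the correct threshold, for
surjectivity as well as for injectivity. Our results are the following.

\begin{thm}\label{surj}
Let $k\geq1$ and let $\ell\geq k+4$ be a prime. For a general curve of genus
$$g\geq(k+3)\ell-2$$
the maps $\gamma_0,\ldots,\gamma_k$ are surjective.
\end{thm}

\begin{thm}\label{inj}
Let $k\geq1$ and let $\ell\leq k+3$ be a prime. For a general curve of genus
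$$g\leq (k+1)^2-(k+2-\ell)^2$$
the map $\gamma_k$ is injective.
\end{thm}

Theorem \ref{surj} improves \eqref{riosbound} for every $k$. When $k+4$ is prime
its hypothesis reads $g\geq(k+2)(k+5)$, which is \eqref{expected} with $k+1$ in
place of $k$. Together, the two theorems determine the rank of almost all
Gaussian maps of a general curve.

\begin{thm}\label{asym}
For a general curve of sufficiently large genus $g$, the map $\gamma_k$ is
\begin{enumerate}
\item[(1)] surjective for all $k\leq\sqrt g-g^{21/80}-4$,
\item[(2)] injective for all $k\geq\sqrt g+g^{1/40}$.
\end{enumerate}
In particular, the least genus from which $\gamma_k$ is surjective for the
general curve is asymptotic to $k^2$.
\end{thm}

We do not obtain the exact threshold: maximal rank remains undecided for the
$O(g^{21/80})$ values of $k$ between these two ranges.

\bigskip

As in \cite{chm} and \cite{ccm}, where graph curves and binary curves are used,
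we specialize to a nodal curve with rational components. Ours (section 2.3)
consists of one long component, which meets about $\sqrt g$ short ones in cyclic
order. We then let the nodes come together one at a time on the long component, in
the manner of \cite{eh}, so that its osculating flags become combinatorial
(section 2.2). The conditions imposed by the nodes now break up into blocks, one
for each pair of short components, and each block is an interpolation problem for
polynomials in two variables. We solve that problem at roots of unity of prime
order (section 3), by reducing modulo $1-\zeta$. This idea comes from
Chebotarev's theorem on the minors of the Fourier matrix, see \cite{sl},
\cite{tao}.

Theorems \ref{surj} and \ref{inj} are proved in sections 4 and 5. Section 6
contains the proof of Theorem \ref{asym} and some examples.

\bigskip

{\em Notation.}

\begin{itemize}
\item We put $m=k+2$ and $\eps=(-1)^m$.
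\item $S^\eps V\subset V\otimes V$ is the space of symmetric tensors if $\eps=1$,
and of skew tensors if $\eps=-1$.
\item For $u,v\in V^*$, the restriction of $u\otimes v$ to $S^\eps V$ is written
$u\cdot v$. To evaluate a linear form on $S^\eps V$ at a pair $(z,z')$ means to
evaluate it at $z\otimes z'+\eps z'\otimes z$. For $u\cdot v$ the result is
$u(z)v(z')+\eps u(z')v(z)$.
\item $P(n_1,n_2)$ is the space of polynomials $G(x,y)$ with $\deg_xG\leq n_1$
and $\deg_yG\leq n_2$.
\end{itemize}

\section{Degeneration to nodal curves}

\subsection{Preliminaries on Gaussian maps}

We have $h^0(K^{j+2})=(2j+3)(g-1)$. Summing $2j+3$ over the integers
$0\leq j\leq k$ with $j\equiv k \pmod 2$ gives
$$c_m=\begin{cases} m(m+1)/2 & \text{if } \eps=1,\\
m(m+1)/2-1 & \text{if } \eps=-1.\end{cases}$$
Hence the codimension of $I_m$ in $S^\eps H^0(K)$ satisfies
\begin{equation}\label{codim}
\mathrm{codim}\, I_m\leq c_m(g-1),
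\end{equation}
with equality if and only if $\gamma_k,\gamma_{k-2},\ldots$ are all surjective.
Comparing $c_m(g-1)$ with $g(g+\eps)/2$ gives \eqref{expected}. Both Theorem
\ref{surj} and Theorem \ref{inj} therefore amount to upper bounds for $\dim I_m$,
which is an upper semicontinuous function of the curve.

\subsection{Osculating flags on the line}

Let $y_1,\ldots,y_n$ be distinct points of $\pp^1$, and let $F_n\subset\cc^n$ be
the space of vectors with coordinate sum zero. For $r\in F_n$, let $\omega_r$ be
the form which has at most simple poles, located at the $y_j$, with residues
$r_j$. We use the linear forms
$$e_j(r)=r_j,\qquad h_s=e_1+\cdots+e_s .$$
Then $h_0=h_n=0$, and $h_1,\ldots,h_{n-1}$ is a basis of $F_n^*$.

Let $O_b(j)\subset F_n^*$ be the span of the Laurent coefficients of $\omega_r$
at $y_j$ of orders $-1,\ldots,b-2$. It does not depend on the local coordinate.
If all the points are finite, we can write
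\begin{equation}\label{numer}
\omega_r=\frac{R(y)\,dy}{\prod_j(y-y_j)} ,
\end{equation}
and $r\mapsto R$ identifies $F_n$ with the polynomials of degree at most $n-2$.
Then $O_b(j)$ is spanned by the derivatives $R^{(\beta)}(y_j)$ with $\beta<b$. In
particular $\dim O_b(j)=\min(b,n-1)$ and $O_1(j)=\langle e_j\rangle$.

\begin{lem}\label{cluster}
Let $q<n$. Put $y_j=\eta c_j$ for $j\leq q$, with distinct $c_j\in\cc$, and keep
the other points fixed and nonzero. If $j\leq q$ and $b\leq q$, then $O_b(j)$
tends, as $\eta\to0$, to the subspace of $\langle e_1,\ldots,e_q\rangle$ which is
defined in the same way by the points $c_1,\ldots,c_q,\infty$.
\end{lem}

\begin{proof}
In the coordinate $x=y/\eta$ the form $\omega_r$ tends to
$\sum_{i\leq q}r_i\,dx/(x-c_i)$. The first $b$ Laurent coefficients of the latter
at $c_j$ are linearly independent, since $b\leq q$.
\end{proof}

For $2\leq b\leq n-1$ we define intervals of integers
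$$J_b(j)=\begin{cases}
[1,b] & \text{if } j<b,\\
[j-b+1,j] & \text{if } b\leq j<n,\\
[n-b,n-1] & \text{if } j=n.
\end{cases}$$
For $b\geq n$ we put $J_b(j)=[1,n-1]$.

\begin{lem}\label{chain}
The collection of subspaces $\langle h_s : s\in J_b(j)\rangle$, indexed by
$1\leq j\leq n$ and $b\geq2$, lies in the closure of the set of collections
$(O_b(j))$ obtained by varying the points.
\end{lem}

\begin{proof}
We use induction on $n$. Only the indices $b\leq n-2$ matter, so there is nothing
to prove for $n\leq3$. Take $y_j=\eta c_j$ for $j\leq n-2$, $y_{n-1}=1$ and
$y_n=\infty$. Let $O'_b(j)$ be the spaces attached to the $n-1$ points
$c_1,\ldots,c_{n-2},\infty$. By Lemma \ref{cluster}, $O_b(j)$ tends to $O'_b(j)$
for $j\leq n-2$. We claim that both $O_b(n-1)$ and $O_b(n)$ tend to
\begin{equation}\label{lastflag}
\langle e_{n-1},\mu_0,\ldots,\mu_{b-2}\rangle=\langle e_{n-1}\rangle+O'_{b-1}(n-1),
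\qquad \mu_\nu=\sum_{j\leq n-2}c_j^\nu e_j .
\end{equation}

The space $O_b(n)$ is spanned by the forms $e_{n-1}+\eta^\nu\mu_\nu$ with
$0\leq\nu<b$. The last of these tends to $e_{n-1}$, and their successive
differences, divided by $\eta^\nu$, tend to the $\mu_\nu$.

The space $O_b(n-1)$ is spanned by $e_{n-1}$ and the first $b-1$ Taylor
coefficients at $y=1$ of $\sum_{\nu\geq0}\eta^\nu\mu_\nu y^{-\nu-1}$. The
Wronskian of $y^{-1},\ldots,y^{1-b}$ is nonzero at $y=1$. So these coefficients
have linear combinations $\eta^\nu\mu_\nu+O(\eta^{b-1})$ for $0\leq\nu\leq b-2$,
and the claim follows.

Now we apply the induction hypothesis to the $O'_b(j)$, noting that
$O'_1(n-1)=\langle h_{n-2}\rangle$. The space \eqref{lastflag} specializes to
$\langle h_{n-b},\ldots,h_{n-1}\rangle$, and the spaces $O'_b(j)$ with $j\leq n-2$
specialize as required.
\end{proof}

\subsection{The curves $X$}

Fix integers $N>p\geq1$ and a partition of $\{1,\ldots,N\}$ into $p$ nonempty
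sets. We take a line $\Gamma\cong\pp^1$ with $N$ marked points $x_1,\ldots,x_N$,
and further lines $Y_1,\ldots,Y_p$, which we call {\em columns}. For each $t$ in
the $i$-th set we glue $x_t$ to a point of $Y_i$, all these points being
distinct. The result is a connected nodal curve $X$ of arithmetic genus $g=N-p$,
with nodes numbered by $t$. Taking residues gives
$$V:=H^0(X,\omega_X)=V_1\oplus\cdots\oplus V_p\subset F_N ,$$
where $V_i$ consists of the vectors of sum zero supported on the nodes of $Y_i$.

At a node $t\in Y_i$, section 2.2 provides two flags. We write $U_a(t)\subset
F_N^*$ for the one on $\Gamma$, and $O_b(t)\subset V_i^*$ for the one on $Y_i$.
Their elements are regarded as linear forms on $V$.

\begin{prop}\label{limit}
For a general curve of genus $g$, the dimension of $I_m$ is at most that of the
space of tensors $f\in S^\eps V$ with the following properties:
\begin{enumerate}
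\item[(a)] for each $i$, the restriction of $f$ to $Y_i\times Y_i$ vanishes to
order at least $m$ along the diagonal;
\item[(b)] for each node $t$, the tensor $f$ is annihilated by
$U_a(t)\cdot O_b(t)$ whenever $a\geq2$ and $a+b\leq m+1$.
\end{enumerate}
This remains true if every $U_a(t)$ is replaced by
$\langle h_s : s\in J_a(t)\rangle$.
\end{prop}

\begin{proof}
Choose a smoothing $\mathcal X\to B$ of $X$ over a smooth curve, with smooth
total space. The spaces $I_m$ of the general fibres extend to a subbundle of
$S^\eps$ of the Hodge bundle, whose rank is at least the generic value of
$\dim I_m$. It suffices to check (a) and (b) for the special value $f$ of a local
section $\tilde f$ of this subbundle. Property (a) holds by continuity at the
smooth points of $X$.

Near a node the family has equation $xy=\tau$. So $\mathcal X\times_B\mathcal X$
is locally the cone $xy=x'y'$, and the diagonal is the plane $x=x'$, $y=y'$.
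Trivialize the relative dualizing sheaf by $dx/x=-dy/y$. Then $\tilde f$ becomes
a function on the cone which vanishes to order $m$ along this plane, away from the
vertex. This condition is invariant under scaling, so it holds for each
homogeneous component of $\tilde f$. The component of degree $d$ is a section of
$\mathcal O(d,d)$ on a smooth quadric surface, vanishing $m$ times along a line.
It is therefore zero for $d<m$. Restricting to the branch $y=x'=0$, we see that
the coefficient of $x^\alpha y'^\beta$ in $f$ is zero for $\alpha+\beta<m$. This
gives (b).

Finally, the bound holds for every position of the $x_t$, and the dimension of the
space defined by (a) and (b) is upper semicontinuous in the subspaces $U_a(t)$.
The last assertion thus follows from Lemma \ref{chain}.
\end{proof}

\section{Interpolation at roots of unity}

Given points $y_1,\ldots,y_\ell\in\cc$, with indices read modulo $\ell$, and
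integers $A,B\geq0$, we consider the $\ell(A+B)$ linear forms
\begin{equation}\label{jets}
G\mapsto\partial_y^\beta G(y_j,y_j)\quad(\beta<A),\qquad
G\mapsto\partial_x^\alpha G(y_{j+1},y_j)\quad(\alpha<B).
\end{equation}

\begin{prop}\label{block}
Let $\ell$ be a prime, $\zeta$ a primitive $\ell$-th root of unity, and
$y_j=\zeta^j$.
\begin{enumerate}
\item[(1)] If $A+B\leq\ell-3$, the forms \eqref{jets} are linearly independent on
$P(\ell-2,\ell-3)$.
\item[(2)] If $A+B\geq\ell-1$, their only common zero in $P(\ell-2,\ell-1)$, or in
$P(\ell-1,\ell-2)$, is the zero polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2) we may decrease $A$ and $B$, so in both cases we can assume that
$n=A+B\leq\ell-1$. Replacing $\partial_x,\partial_y$ by $x\partial_x,y\partial_y$
is a triangular change of the forms \eqref{jets}. Their values on $x^ay^b$ become
$$\zeta^{j(a+b)}\,b^\beta,\qquad \zeta^{j(a+b)}\,\zeta^aa^\alpha .$$
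After a Fourier transform in $j$, the matrix of values is block diagonal, with one
block $M_s$ for each $s\in\{0,\ldots,\ell-1\}$. The columns of $M_s$ are indexed
by the set $E_s$ of allowed exponents $(a,b)$ with $a+b\equiv s\pmod\ell$. Its $n$
rows are the functions $b^\beta$ and $\zeta^aa^\alpha$. Distinct elements of $E_s$
have distinct $a$ modulo $\ell$. In case (1) we have $|E_s|\geq\ell-3$, and in
case (2) we have $|E_s|=\ell-1$. It is therefore enough to prove that
\begin{equation}\label{rankms}
\mathrm{rk}\,M_s=\min(n,|E_s|).
\end{equation}

We work in the localization of $\zz[\zeta]$ at $\pi=\zeta-1$. It has residue field
$\mathbb F_\ell$, and $\ell$ is a unit times $\pi^{\ell-1}$. Put
$$E(u)=\sum_{i=0}^{\ell-1}\frac{u^i}{i!},\qquad
\lambda=\sum_{i=1}^{\ell-1}\frac{(-1)^{i-1}\pi^i}{i}.$$
Then $\lambda$ is a unit times $\pi$. The formal identity
$\exp(a\log(1+T))=(1+T)^a$, taken modulo $T^\ell$, involves no denominator
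divisible by $\ell$. Hence $E(\lambda a)\equiv\zeta^a\pmod{\pi^\ell}$ for every
integer $a\geq0$.

The Wronskian at $u=0$ of the $n$ functions $u^\beta$ $(\beta<A)$ and
$u^\alpha e^u$ $(\alpha<B)$ is a confluent Vandermonde determinant, equal to
$\prod\beta!\prod\alpha!$. Since $n<\ell$, it follows that the $u^\beta$ and the
$u^\alpha E(u)$ form a basis of $\zz_{(\ell)}[u]/(u^n)$. So for each $\nu<n$ there
are $P_\nu,Q_\nu\in\zz_{(\ell)}[u]$, of degrees less than $A$ and $B$
respectively, such that
$$P_\nu(u)+E(u)Q_\nu(u)\equiv u^\nu\pmod{u^n}.$$
We substitute $u=\lambda a$. On $E_s$ the integers $a$ and $s-b$ are congruent
modulo $\ell$, hence modulo $\pi^n$. Therefore
$$P_\nu(\lambda(s-b))+\zeta^aQ_\nu(\lambda a)\equiv\lambda^\nu a^\nu\pmod{\pi^n}.$$
The left-hand side is a linear combination of the rows of $M_s$. After division by
$\lambda^\nu$ it is still integral, and it reduces to $a^\nu$ modulo $\pi$. The
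Vandermonde matrix $(a^\nu)$ has rank $\min(n,|E_s|)$ over $\mathbb F_\ell$, which
proves \eqref{rankms}.
\end{proof}

The conclusion of (1) is an open condition on $y_1,\ldots,y_\ell$. For prime
$\ell$ it therefore holds for general points.

\section{Proof of theorem 1.1}

The hypothesis for $k$ implies the hypothesis for all smaller values, and
$\gamma_0$ is onto by Noether's theorem. So we only have to prove equality in
\eqref{codim}.

\subsection{Choice of the curve}

We have $m\geq3$ and $\ell\geq m+2$. Put
$$p=m+1,\qquad N=g+p,\qquad D=N-p\ell .$$
The hypothesis $g\geq p\ell-2$ means that $D\geq m-1$. We place the node $t$ on
the column $Y_i$ with $i\equiv t-D\pmod p$. The nodes $t\leq D$ are called
{\em initial}. The others are called {\em main}, and we write
$$(i,j)=D+(j-1)p+i\qquad(1\leq i\leq p,\ 1\leq j\leq\ell).$$
Choose general points $y_1,\ldots,y_\ell\in\cc$. On {\em every} column we put the
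node $(i,j)$ at the point $y_j$. The initial nodes are put at arbitrary further
points of $\cc$.

From now on $F=F_\ell$, and $O_b(j)\subset F^*$ refers to the points
$y_1,\ldots,y_\ell$. To distinguish them from the forms $h_s$ on $V$, we write
$H_1,\ldots,H_{\ell-1}$ for the partial sums on $F$. Besides Proposition
\ref{block} (1), we need one more property of general points.

\begin{lem}\label{toeplitz}
Consider the families $w_j=\sum_{n=1}^{\ell-1}c_{j,n}H_n\in O_{m-1}(j)$,
$1\leq j\leq\ell$, such that
\begin{equation}\label{toe}
c_{j,n}=-\eps\,c_{n+1,j}\qquad(1\leq j,n\leq\ell-1).
\end{equation}
For general $y_1,\ldots,y_\ell$, the space of such families has dimension at most
$1$ if $\eps=1$, and is zero if $\eps=-1$.
\end{lem}

\begin{proof}
Applying \eqref{toe} twice gives $c_{j,n}=c_{j+1,n+1}$. Thus $c_{j,n}=c(j-n)$ for
a function $c$ on $[2-\ell,\ell-1]$, and $c(d)=-\eps\,c(1-d)$.

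By semicontinuity we may pass to the limit of Lemma \ref{cluster} with $q=m$.
There $w_j\in\langle H_1,\ldots,H_m\rangle$ for $j\leq m$, so $c(j-n)=0$ for
$1\leq j\leq m<n\leq\ell-1$. As $\ell\geq m+2$, this shows that $c(d)=0$ for all
$d<0$, hence also for all $d>1$. The family is thus determined by $c(0)$.

If $\eps=-1$, then $w_2=c(0)(2e_1+e_2)$. In the limit, $w_2$ must vanish on the
form $(x-c_2)^{m-1}dx/\prod_{i\leq m}(x-c_i)$. This form has a pole at $c_1$ and
none at $c_2$, so $c(0)=0$.
\end{proof}

\subsection{Counting the conditions}

For each node $t$ and each $b$, choose a complement $O_b^\circ(t)$ of
$\langle e_t\rangle$ in $O_b(t)$. For $1\leq s\leq N-1$ we define
\begin{equation}\label{defw}
W_{s,t}=\begin{cases}
O_{m-(t-s)}(t) & \text{if } t<N \text{ and } 1\leq t-s\leq m-1,\\
O^\circ_{m+1-s}(t) & \text{if } t<s\leq m-1,\\
O^\circ_{m+1-(N-s)}(N) & \text{if } t=N \text{ and } 2\leq N-s\leq m-1,
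\end{cases}
\end{equation}
and $W_{s,t}=0$ otherwise. The forms in $h_s\cdot W_{s,t}$ are among the limit
conditions (b) of Proposition \ref{limit}: take $a=t-s+1$, $a=s$ and $a=N-s$ in
the three cases.

For fixed $t$ with $m\leq t<N$ we have $\sum_s\dim W_{s,t}=\binom m2$. The sum is
smaller by $m-t$ if $t<m$, and by $m-1$ if $t=N$. Hence
\begin{equation}\label{countw}
\sum_{s,t}\dim W_{s,t}=N\binom m2-\frac{m(m+1)}2+1 .
\end{equation}

Next, suppose that $Y_i$ carries $n_i$ nodes, so that $n_i\geq\ell$. By
\eqref{numer}, condition (a) says that a polynomial of parity $\eps$ in
$P(n_i-2,n_i-2)$ is $(x-y)^m$ times a symmetric polynomial. These polynomials form
a space of dimension $\binom{n_i-m}2$. So (a) is given by a subspace of
$(S^\eps V_i)^*$ of dimension
\begin{equation}\label{county}
n_im-c_m\quad(\eps=1),\qquad n_i(m-1)-c_m\quad(\eps=-1).
\end{equation}

\begin{prop}\label{key}
The space of relations
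\begin{equation}\label{relation}
\sum_{s,t}h_s\cdot w_{s,t}+\sum_{i=1}^p\sigma_i=0\ \text{ in }(S^\eps V)^*,
\qquad w_{s,t}\in W_{s,t},\quad\sigma_i\in(S^\eps V_i)^*,
\end{equation}
has dimension at most $1$ if $\eps=1$, and is zero if $\eps=-1$.
\end{prop}

Granting this, we add \eqref{countw} to the $p$ numbers \eqref{county} and
subtract the number of relations. For either value of $\eps$, we find that (a) and
(b) impose at least
$$(N-p-1)c_m=(g-1)c_m$$
independent conditions. By Proposition \ref{limit}, equality holds in
\eqref{codim} for the general curve, and Theorem \ref{surj} follows.

\subsection{Independence of the conditions}

We now prove Proposition \ref{key}. Let $V_0\subset V$ be the subspace of vectors
which vanish at the initial nodes. An element of $V_0$ is a $p$-tuple
$(\rho_1,\ldots,\rho_p)\in F^p$, where $\rho_i$ lists the coordinates at the nodes
$(i,j)$. The forms $h_1,\ldots,h_D$ are linearly independent on $V$, and $V_0$ is
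their common kernel. If $t=(i,j)$ and $b\leq m-1$, restriction to $V_0$ identifies
$O_b(t)$ with $O_b(j)\subset F^*$.

Consider a relation \eqref{relation}. On $V_0$ the terms with $s\leq D$ disappear.
Since $D\geq m-1$, these include all terms of the second kind in \eqref{defw}. We
group the remaining coefficients into families
$$X_{i,d}=(w^{i,d}_j)_{1\leq j\leq\ell},\qquad
w^{i,d}_j=w_{s,s+d}\in F^*\ \text{ for } s=(i,j),$$
where $1\leq i\leq p$, $d\geq1$, and undefined terms are zero. We also write
$$X_{i,d}(\varphi,\psi)=\sum_j\varphi_j\,w_j^{i,d}(\psi).$$
By \eqref{defw} we have $X_{i,d}=0$ for $d\geq m=p-1$. For $d<m$:
\begin{itemize}
\item if $i+d\leq p$, then $w_j^{i,d}\in O_{m-d}(j)$, except when $i+d=p$ and
$j=\ell$; in that case $w_\ell^{i,d}\in O^\circ_{m-d+1}(\ell)$ if $d\geq2$, and
$w_\ell^{i,d}=0$ if $d=1$;
\item if $i+d>p$, then $w_j^{i,d}\in O_{m-d}(j+1)$ for $j<\ell$, and
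$w_\ell^{i,d}=0$.
\end{itemize}

\bigskip
\noindent{\em Step 1: $X_{i,d}=0$ for all $d\geq2$.}

\bigskip
\noindent
For $i<p$ and $\varphi\in F$, let $z_i(\varphi)\in V_0$ have components
$\rho_i=\varphi$, $\rho_{i+1}=-\varphi$, and no others. For $\varphi\in F$ with
$\varphi_\ell=0$, let $z_p(\varphi)$ have components $\rho_p=\varphi$,
$\rho_1=-(0,\varphi_1,\ldots,\varphi_{\ell-1})$, and no others. In both cases
$h_{(i,j)}$ takes the value $\varphi_j$ on $z_i(\varphi)$, and every other $h_s$
vanishes on it.

Let $1\leq i'<i\leq p-1$ and $d=i-i'\geq2$. We evaluate \eqref{relation} at
$(z_{i'}(\varphi),z_i(\psi))$. These two vectors involve disjoint sets of columns,
so the $\sigma$'s do not contribute, and we get
\begin{equation}\label{blockeq}
(X_{i',d}-X_{i',d+1})(\varphi,\psi)
+\eps\,(X_{i,p-d}-X_{i,p-d+1})(\psi,\varphi)=0 .
\end{equation}
Identify $F\otimes F$ with $P(\ell-2,\ell-2)$ by \eqref{numer}, using the variable
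$x$ for $\varphi$ and $y$ for $\psi$. The first term of \eqref{blockeq} is a
combination of the first group of forms in \eqref{jets}, with $A=m-d$. The second
term is a combination of the second group, with $B=d-1$. Since
$A+B=m-1\leq\ell-3$, Proposition \ref{block} (1) gives the equalities of families
\begin{equation}\label{equalities}
X_{i',d}=X_{i',d+1},\qquad X_{i,p-d}=X_{i,p-d+1}.
\end{equation}
As $X_{i,p-1}=0$, the second equality yields by descending induction
\begin{equation}\label{wrap}
X_{i,d}=0\qquad\text{for } i\leq p-1,\ i+d>p .
\end{equation}

Now let $2\leq i'\leq p-2$ and $d=p-i'$, and evaluate at
$(z_{i'}(\varphi),z_p(\psi))$. The columns involved are again disjoint. In view of
\eqref{wrap} we obtain
$$X_{i',d}(\varphi,\psi)+\eps\,(X_{p,i'}-X_{p,i'+1})(\psi,\varphi)=0
\qquad\text{whenever }\psi_\ell=0 .$$
The numerator of such a $\psi$ is $(y-y_\ell)R(y)$, with $R$ arbitrary of degree
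at most $\ell-3$. Put $A=m-d$. The spaces $O_A(j)$ for $j<\ell$, and the space
$O^\circ_{A+1}(\ell)$, restrict isomorphically to the span of the
$R^{(\beta)}(y_j)$ with $\beta<A$. So Proposition \ref{block} (1) applies again,
with $B=d-1$, and gives
$$X_{i',p-i'}=0,\qquad X_{p,i'}=X_{p,i'+1}\qquad(2\leq i'\leq p-2).$$
Since $X_{p,p-1}=0$, it follows that $X_{p,d}=0$ for $d\geq2$. We also have
$X_{1,p-1}=0$, so the first equality in \eqref{equalities} shows that $X_{i,d}=0$
for $2\leq d\leq p-i$. Together with \eqref{wrap} this completes the step.

\bigskip
\noindent{\em Step 2: the terms with $d=1$.}

\bigskip
\noindent
For a main node $t=(i,j)$ other than $(1,1)$ and $(p,\ell)$, write
$$w_{t-1,t}=\sum_{n=1}^{\ell-1}c^i_{j,n}H_n\in O_{m-1}(j).$$
By Step 1 these are the only coefficients with $s>D$ which may be nonzero. Let
$i'<i$. We evaluate \eqref{relation} at $(z,z')$, where $z\in V_0$ has the single
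component $\rho_{i'}=\varphi$ and $z'\in V_0$ has the single component
$\rho_i=\psi$. We have $h_{(i,j)-1}(z)=H_j(\varphi)$ and
$h_{(i',j)-1}(z')=H_{j-1}(\psi)$, where $H_0=H_\ell=0$. The coefficient of
$H_j(\varphi)H_n(\psi)$ gives
$$c^i_{j,n}+\eps\,c^{i'}_{n+1,j}=0\qquad(1\leq j,n\leq\ell-1).$$

Taking $i'=1$, we see that for $j<\ell$ the number $c^i_{j,n}$ is the same for all
$i\geq2$. Taking $i=p$, we see that for $j>1$ it is the same for all $i\leq p-1$.
Hence $c^i_{j,n}=c^2_{j,n}$ whenever it is defined, and the $c^2_{j,n}$ satisfy
\eqref{toe}. By Lemma \ref{toeplitz}, the coefficients $(w_{s,t})_{s>D}$ of our
relations range over a space of dimension at most $1$ if $\eps=1$, and they vanish
if $\eps=-1$.

\bigskip
\noindent{\em Step 3: the initial nodes.}

\bigskip
\noindent
It remains to show that a relation with $w_{s,t}=0$ for all $s>D$ is trivial. For
such a relation each $\sigma_i$ vanishes on $S^\eps(V_i\cap V_0)$. We can
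therefore write
$$\sum_i\sigma_i=\sum_{t\leq D}e_t\cdot\eta_t ,$$
with $\eta_t\in V_i^*$ for $t\in Y_i$. Put $\eta_{D+1}=0$. Since
$e_t=h_t-h_{t-1}$, the relation becomes
$$\sum_{s\leq D}h_s\cdot\Big(\sum_tw_{s,t}+\eta_s-\eta_{s+1}\Big)=0 .$$
Evaluating at $(z,z')$ with $z\in V$ and $z'\in V_0$, we find that each bracket
vanishes on $V_0$. If $W_{s,t}\neq0$, then $0<|t-s|<p$. So $\eta_s$ is the only
term of the $s$-th bracket which belongs to the column of $s$. Hence every
$\eta_s$ vanishes on $V_0$. Consequently $\sum_{t\in Y_i}w_{s,t}$ vanishes on
$V_i\cap V_0\cong F$, for all $s$ and $i$.

In terms of the numerators \eqref{numer}, the restriction of $O_b(t)$ to $F$ is
spanned by the derivatives of order less than $b$ at the point $t$ if $t$ is main.
If $t$ is initial, it is spanned by those of order less than $b-1$, and the kernel
of the restriction is $\langle e_t\rangle$. For given $s$ and $i$, at most two
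nodes of $Y_i$ have $W_{s,t}\neq0$. A single node involves at most $m-1$
derivatives. Two nodes are of the form $t<s<t+p$, and they involve at most
$$(m-s)+(m-(t+p-s))=m-t-1$$
derivatives in all. By Hermite interpolation these are independent on polynomials
of degree at most $\ell-2$. Thus $w_{s,t}=0$, except possibly when $s<t\leq D$, in
which case $w_{s,t}=a_{s,t}e_t$ for a scalar $a_{s,t}$.

Since $\eta_t$ vanishes on $V_0$, it is a combination of the $e_{t'}$ with
$t'\leq D$ and $t'\equiv t\pmod p$. The relation now involves only the independent
forms $e_1,\ldots,e_D$. For $1\leq t-s\leq m-1$, the coefficient of $e_s\cdot e_t$
in it is $a_{s,t}+\cdots+a_{t-1,t}$. Hence all $a_{s,t}$ vanish. Then
$\sum\sigma_i=0$, and so each $\sigma_i$ is zero. This proves Proposition
\ref{key}. \qed

\section{Proof of theorem 1.2}

This time we put $p=2m-1-\ell$, which is positive since $\ell\leq m+1$, and
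$N=g+p$. The hypothesis can be written $g\leq p(\ell-1)$, that is, $N\leq p\ell$.
We place the node $t=(j-1)p+i$, where $1\leq i\leq p$, at the point
$y_j=\zeta^j$ of $Y_i$. By Proposition \ref{limit} it is enough to show that a
tensor $f$ which satisfies (a) and the limit form of (b) is zero.

Let $n_i\leq\ell$ be the number of nodes on $Y_i$. The component of $f$ in
$V_{i'}\otimes V_i$ is a polynomial $G_{i',i}\in P(n_{i'}-2,n_i-2)$. By (a) the
polynomial $G_{i,i}$ is divisible by $(x-y)^m$. Since $n_i-2<m$, it is zero.

If $s<t$, the limit of $U_{t-s+2}(t)$ contains $h_s$ and $h_{s-1}$, hence also
$e_s$. By (b), the tensor $f$ is annihilated by $e_s\cdot O_{m-1-(t-s)}(t)$. Let
$i'<i$ and $d=i-i'$, and put
$$A=\max(0,m-1-d),\qquad B=\max(0,m-1-p+d).$$
Taking $t-s=d$, we see that $G_{i',i}$ is annihilated by the first group of forms
in \eqref{jets} for $1\leq j\leq n_i$. Taking $t-s=p-d$, we see that it is
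annihilated by the second group for $1\leq j<n_{i'}$. The polynomial
$$G_{i',i}(x,y)\prod_{n_i<j\leq\ell}(x-y_j)\prod_{n_{i'}\leq j\leq\ell}(y-y_j)$$
is therefore annihilated by all the forms \eqref{jets}. As $n_{i'}-n_i$ is $0$ or
$1$, it belongs to $P(\ell-2,\ell-1)$ or to $P(\ell-1,\ell-2)$. Moreover
$A+B\geq2m-2-p=\ell-1$. By Proposition \ref{block} (2) we conclude that
$G_{i',i}=0$. Hence $f=0$. \qed

\section{Curves of large genus}

\subsection{Proof of theorem 1.3}

We use the theorem of Baker, Harman and Pintz \cite{bhp}: for all sufficiently
large $x$, the interval $[x-x^{21/40},x]$ contains a prime.

Take such a prime $\ell$ for $x=\sqrt g$. If $k$ is as in (1), then $k+4\leq\ell$
and $(k+3)\ell-2<\ell^2\leq g$, so Theorem \ref{surj} applies.

Next let $k_0=\lceil\sqrt g+g^{1/40}\rceil$, and take such a prime $\ell$ for
$x=k_0+2$. For large $g$ we have
$$(k_0+1)^2-g\geq2g^{21/40}\geq(k_0+2)^{21/20}\geq(k_0+2-\ell)^2 .$$
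The bound in Theorem \ref{inj} equals $(\ell-1)(2k+3-\ell)$, which increases with
$k$. So that theorem applies to all $k\geq k_0$, and (2) follows.

Finally, by (2) we have $I_k=0$ for $k\geq k_0+2$, so $\gamma_k$ is not onto in
this range. Together with (1) this gives the last assertion. \qed

\subsection{Examples}

\subsubsection{Small values of $k$}

The table shows the least genus allowed by each of the three conditions.
$$\begin{array}{l|rrrrrrrr}
k & 3&4&5&6&7&8&9&97\\ \hline
\text{necessary condition \eqref{expected}} & 28&40&54&70&88&108&130&9898\\
\text{Theorem \ref{surj}} & 40&75&86&97&108&141&154&10098\\
\text{bound \eqref{riosbound}} & 103&147&199&259&327&403&487&39207
\end{array}$$
By Bertrand's postulate one can always take $\ell\leq2k+5$. So the bound of
Theorem \ref{surj} never exceeds $2k^2+11k+13$, which is smaller than the bound
\eqref{riosbound}.

\subsubsection{Quadrics through osculating scrolls}

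A quadric contains all osculating $r$-planes of the canonical curve if and only if
its polar form $f$ satisfies $\partial_x^a\partial_y^bf=0$ on the diagonal for all
$a,b\leq r$. If $f$ has order exactly $2a$ along the diagonal, then
$\partial_x^a\partial_y^af$ does not vanish identically there. Hence these
quadrics form the space $I_{2r+2}$. By Theorem \ref{asym} and \eqref{codim}, for a
general curve of large genus this space has dimension
$$\binom{g+1}2-(r+1)(2r+3)(g-1)$$
when $2r\leq\sqrt g-g^{21/80}-4$, and it is zero when $2r\geq\sqrt g+g^{1/40}$.

\section{Concluding remarks}

\noindent{\bf 1.} In section 4, the primality of $\ell$ enters only through the
conclusion of Proposition \ref{block} (1) for general points. If that conclusion
holds for every integer $\ell$, the same proof shows that $\gamma_k$ is onto for
all $k$ and all $g\geq(k+2)(k+5)$. We have not proved this.

\bigskip
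\noindent{\bf 2.} It remains open whether \eqref{expected} is the exact threshold
for $k\geq3$. For odd $k$ and $g=(k+1)(k+4)$ we have
$\dim\Lambda^2H^0(K)=c_{k+2}(g-1)$. A positive answer would thus make
$I_{k+2}\neq0$ a determinantal condition of codimension one on $\mathcal M_g$, as
it is for $k=1$ and $g=10$. The first new case is $k=3$, $g=28$.

\end{document}
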